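# Variational dynamics as a ground-state problem with a gap independent of system size and precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational Feynman-Kitaev method of Barison, Vicentini, Cirac and Carleo obtains quantum dynamics by minimising the energy of a clock Hamiltonian. That energy certifies the answer only when it lies below the spectral gap, which closes as the system grows or the time step shrinks. We remove this dependence for all finite-range spin Hamiltonians on a cubic lattice of any fixed dimension. For $N$ spins and evolution time $T$, we construct a clock Hamiltonian of norm at most one and gap $\Omega(1/T^2)$, uniformly in $N$, in the accuracy and in the number of time points. Its energy is obtained from single-qubit measurements and efficient classical processing, so that $O(T^2/\epsilon)$ shots certify a global infidelity $\epsilon$. The construction uses $O(N\log\cdots\log N)$ work qubits, with any fixed number of logarithms. With $O(N)$ work qubits the gap is $2^{-O(\log^*N)}/T^2$. The main step is an exact decomposition of short-time lattice evolution into a constant number of unitaries, each diagonal in a product basis.

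## I. Introduction

The time evolution of interacting spins is among the most natural problems for a quantum computer [1]. Circuits that simulate it directly become deep as the time and the accuracy increase, and this has motivated variational methods that search for cheaper ones. Such a method needs a cost function that is easy to measure and whose value guarantees the quality of the result.

The clock construction of Feynman and Kitaev [2,3] offers such a cost function, because it turns an entire evolution into a ground state. It was used as a variational principle in Ref. [4]. Barison, Vicentini, Cirac and Carleo [5] made it a hybrid algorithm, the variational Feynman-Kitaev (VFK) method, which has since been adapted to neural quantum states and nonlinear equations [6,7]. In VFK, each tick of the clock applies one commuting layer of a Trotter circuit. This keeps the measurements simple, and the energy divided by the gap bounds the infidelity.

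However, a clock with $K$ ticks has a gap of order $K^{-2}$ [8,9]. For $N$ spins, time $T$ and error $\delta$, the first-order Trotter bound calls for $K\sim NT^2/\delta$ [10]. Better simulation algorithms reduce $K$. Writing $Q=NT/\delta$, the block decomposition of Haah, Hastings, Kothari and Low (HHKL) [11,12] has depth $T\,\mathrm{polylog}\,Q$. Recent work lowers this to $O(T\log Q)$ [13] and, on large enough lattices, to $O(T\log^\gamma Q+\log Q\log\log Q)$ for any fixed $\gamma>0$ [14]. Product formulas have been improved as well [15]. No geometrically local circuit can remove the dependence on $N$: already for the XXZ model, approximating the evolution operator at constant time and small constant error requires depth $\Omega(\log N/\log\log N)$ [13].

In this work we show that $K=O(T)$ ticks nevertheless suffice. The starting point is that a tick is never applied to the qubits when the energy is measured. If it is diagonal in the measurement basis, only its phase is needed, and a classical computer can evaluate that phase even when it involves many distant spins. Liu *et al.* used this fact to verify a single commuting evolution with a constant number of samples [16]. We reach non-commuting dynamics by applying the HHKL decomposition recursively and cancelling its error at every scale.

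The cancellation uses a linear combination of unitaries [17,18], as was done for Trotter error in Refs. [13,19]. The smallest blocks use the recent discovery that any unitary has constant depth with fan-out gates and exponentially many ancillas [20,21]. Applying that discovery directly to the HHKL blocks in $d$ dimensions would take $N2^{O(\log^dQ)}$ qubits. Our recursion takes an almost linear number, independent of $T$ and $\delta$.

Section II describes the clock Hamiltonian and the decomposition of the dynamics. Section III gives the main theorem and compares it with earlier constructions, and Section IV discusses its limits. The lemmas are proved in the Appendices.

## II. Methods

We first relate the gap to a count of diagonal layers, and then show that lattice dynamics needs few such layers.

### A. Feynman-Kitaev Hamiltonian with arbitrary phases

Consider $N\ge2$ spins on a $d$-dimensional cube with open boundaries, with Hamiltonian

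$$H=\sum_a h_aP_a,\qquad |h_a|\le1. \tag{1}$$

The $P_a$ are distinct non-identity Pauli strings whose supports have diameter at most $r\ge1$ in the maximum norm. Each support overlaps at most $g$ supports, its own included, where $g$ depends only on $d$ and $r$. The Ising chain of Ref. [5] has $d=r=1$ and $g=5$.

For a product state $|\psi_0\rangle$ and a time $T\ge1$, the target is the history state of the exact dynamics,

$$|\Psi\rangle=2^{-n_a/2}\sum_{\mu=0}^{2^{n_a}-1}e^{-it_\mu H}|\psi_0\rangle|\mu\rangle,\qquad t_\mu=\frac{\mu T}{2^{n_a}-1}. \tag{2}$$

We keep the $n_a$ qubits that label physical time separate from the clock. The clock counts the steps of a circuit that prepares Eq. (2) by an evolution controlled on $\mu$, as in Ref. [22]. The spins, the time label and any work qubits together form the *data* register.

Let $V_1,\dots,V_{K-1}$ be unitaries on the data, with $K$ a power of two. We require $V_j$ to be diagonal in the all-$X$ basis for odd $j$ and in the all-$Z$ basis for even $j$. Its phases are arbitrary. Define

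$$\Pi_j=\tfrac12\Big(|j\rangle\langle j|+|j-1\rangle\langle j-1|-V_j\otimes|j\rangle\langle j-1|-V_j^\dagger\otimes|j-1\rangle\langle j|\Big),$$

$$\Pi_X=\sum_{j\ \rm odd}\Pi_j,\qquad \Pi_Z=(1-|\mathbf 0\rangle\langle\mathbf 0|)\otimes|0\rangle\langle0|+\sum_{j\ \rm even}\Pi_j,$$

$$C=\tfrac12(\Pi_X+\Pi_Z), \tag{3}$$

where $|\mathbf 0\rangle$ is the all-zero data state. Both $\Pi_X$ and $\Pi_Z$ are projectors, so $0\le C\le1$. When the $V_j$ are the Trotter layers of the Ising chain, $2C$ is the Hamiltonian of Ref. [5].

It is convenient to design circuits with more bases. A *layer* is a unitary that is diagonal in a product basis, each qubit being in its $X$, $Y$ or $Z$ basis.

**Lemma 1.** *Suppose that $D$ layers map a product state to $|\Phi\rangle$. There is a Hamiltonian of the form (3), with $K\le8D+16$, whose ground state is unique and has energy zero, and whose gap is*

$$\Delta=\sin^2\frac{\pi}{4K}\ge\frac1{4K^2}. \tag{4}$$

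*In the ground state the leading clock bit equals one with probability $1/2$, and the data are then in the state $|\Phi\rangle$. One copy of any state gives a random bit of mean $\langle C\rangle$, using single-qubit measurements and at most one phase evaluation. Only the clock qubits are measured adaptively.*

The proof, in Appendix A, is a variant of the standard clock analysis [3,8].

### B. Operations with a constant number of layers

A circuit $W$ *implements* a unitary $V$ with $b$ work qubits and error $e$ if

$$\big\|W|\phi\rangle|0^b\rangle-V|\phi\rangle|0^b\rangle\big\|\le e$$

for every unit vector $|\phi\rangle$. Under composition, errors add and work qubits can be reused. We use three elementary rules.

- **R1.** The map $|x,y\rangle\mapsto|x,y\oplus f(x)\rangle$ is one layer for any $f$, with $x$ in the $Z$ basis and $y$ in the $X$ basis.
- **R2.** A product of single-qubit gates takes three layers, by the $ZXZ$ Euler decomposition. The gates may depend arbitrarily on the $Z$-basis value of other qubits.
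- **R3.** Layers on disjoint qubits merge into one. If only the phases of a circuit depend on a parameter, controlling the circuit on a register holding that parameter adds no layers.

In all the circuits below, only the phases depend on the evolution time.

For an operator $A=\sum_Pc_PP$ expanded in Pauli strings, let $\|A\|_{\rm P}=\sum_P|c_P|$, and let $\#A$ be the number of nonzero coefficients. The norm $\|\cdot\|_{\rm P}$ is submultiplicative and bounds the operator norm.

**Lemma 2.** *Let $V$ be unitary, with $\|V-A\|\le\eta$ and $\|A\|_{\rm P}\le9/5$ for some $A\ne0$. Then $O(1)$ layers implement $V$ with error $4\sqrt\eta$ and $\lceil\log_2\#A\rceil+5$ work qubits.*

**Lemma 3.** *Every unitary on $v$ qubits is implemented exactly by $O(1)$ layers with $O(2^v)$ work qubits.*

Lemma 2 is oblivious amplitude amplification [18] written in layers. Lemma 3 is a version of the results of Refs. [20,21]. Both are proved in Appendix B, since we need their explicit form.

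### C. Exact block decomposition of the dynamics

For a set $S$ of terms of $H$, let $U_S(z)=\exp(-iz\sum_{a\in S}h_aP_a)$. We view the HHKL decomposition as a product formula whose order is arbitrary but whose number of factors is fixed.

**Lemma 4.** *For every $S$ and integer $\ell\ge1$, there are subsets $S_1,\dots,S_{3^d}\subseteq S$ and signs such that*

$$U_S(z)=R(z)\prod_{p=1}^{3^d}U_{S_p}(\pm z),\qquad R(z)=1+O(z^{\ell+1}). \tag{5}$$

*For each $p$ there is a tiling by cubes of side $4r\ell$ such that every term of $S_p$ lies inside one cube.*

The remainder $R$ is usually discarded, which ties $\ell$ to the accuracy. We implement it instead. This requires a bound in the Pauli norm, whereas the Lieb-Robinson bound controls only the operator norm.

**Lemma 5.** *Let $S$ be a set of terms acting on at most $v$ spins, and let*

$$R(z)=e^{-izF_1}\cdots e^{-izF_m}=\sum_{q\ge0}R_qz^q,$$

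*where each $F_j$ is a real combination of the $P_a$, $a\in S$, with coefficients of modulus at most one. Suppose that $R(z)=1+O(z^{\ell+1})$. Choose $0<u\le1/2$ with $vu^{\ell+1}\le1/4$, and put $z_0=u/(2mg^2)$. Then*

$$\sum_q\|R_q\|_{\rm P}\,z_0^q\le e^{1/4},\qquad\sum_q(\#R_q)\,z_0^q\le2. \tag{6}$$

Lemmas 5 and 4 are proved in Appendices C and D. Since $e^{1/4}<9/5$ and $\#R(z)\le4^v$, Lemma 2 implements $R(z)$ exactly for real $|z|\le z_0$, with at most $2v+5$ work qubits. The second bound in Eq. (6) will make the phases efficiently computable.

### D. Computational cost of the recursion

Let $S$ lie in a cube of side $\lambda$. Take $\ell=\lceil\log_2(2\lambda^d)\rceil$ in Lemma 4. Its remainder satisfies Lemma 5 with $m=3^d+1$, $v=\lambda^d$ and $u=1/2$. The resulting time

$$z_0=\frac1{4(3^d+1)g^2}$$

does not depend on $\lambda$. Evolution on a cube therefore reduces exactly to $3^d$ rounds of evolutions on exponentially smaller cubes, followed by $O(1)$ layers. The smaller cubes evolve for time $\pm z$, so the same reduction applies to them.

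Starting from $\lambda_0=N^{1/d}$, the successive sides are

$$\lambda_{j+1}=4r\lceil\log_2(2\lambda_j^d)\rceil.$$

There is a constant $\lambda_*$ such that $\lambda_{j+1}\le\lambda_j/2$ whenever $\lambda_j\ge\lambda_*$. We stop at a level $s$, no later than the first one with $\lambda_s<\lambda_*$, and use Lemma 3 there.

**Proposition 6.** *For real $|z|\le z_0$, the unitary $e^{-izH}$ is implemented exactly by $O(3^{ds})$ layers with $O(N2^{\lambda_s^d})$ work qubits.*

*Proof.* Let $D_j$ and $b_j$ be the largest numbers of layers and work qubits used for a set of terms in a cube of side $\lambda_j$. Lemma 3 gives $D_s=O(1)$ and $b_s=O(2^{\lambda_s^d})$.

Each factor $U_{S_p}$ in Eq. (5) is a tensor product over at most $(\lambda_j/\lambda_{j+1}+2)^d$ disjoint cubes, which run in parallel. Reusing work qubits between factors,

$$D_j\le3^dD_{j+1}+O(1),\qquad \frac{b_j}{\lambda_j^d}\le\max\Big\{7,\ \Big(1+\frac{2\lambda_{j+1}}{\lambda_j}\Big)^d\frac{b_{j+1}}{\lambda_{j+1}^d}\Big\}.$$

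The sides at least halve at every level, and $\lambda_{j+1}/\lambda_j=O(\lambda_j^{-1/2})$. Hence $\sum_{j<s}\lambda_{j+1}/\lambda_j=O(1)$, and the product of the prefactors in the second inequality is bounded. Both claims follow. ∎

## III. Results

Write $\log^{(k)}$ for the $k$-fold iterate of $x\mapsto\max\{1,\log_2x\}$, and $\log^*N$ for the least $k$ with $\log^{(k)}N=1$. Recall that $Q=NT/\delta$.

**Theorem.** *Fix $d$, $r$, an integer $k\ge1$ and $0<\gamma\le1$. For every Hamiltonian (1), product state $|\psi_0\rangle$, $T\ge1$, $n_a\ge1$ and $0<\delta\le1/2$, each of the following options is realised by a clock Hamiltonian $0\le C\le1$ of the form (3).*

| Option | Work qubits $b$ | Gap $\Delta$ |
|---|---|---|
| 1 | $O(N\log^{(k)}N)$ | $\Omega(T^{-2})$ |
| 2 | $O(N)$ | $2^{-O(\log^*N)}\,T^{-2}$ |
| 3 | $O(\log Q)$ | $\Omega(N^{-\gamma}T^{-2})$ |

*The clock has $\frac12\log_2(1/\Delta)+O(1)$ qubits, and:*

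*(i) The ground state is unique and has energy zero. Its leading clock bit equals one with probability $1/2$. The data are then within $\delta$ of $|\Psi\rangle|0^b\rangle$ in norm.*

*(ii) One shot of single-qubit measurements gives a bit of mean $\langle C\rangle$. After $\mathrm{poly}(Q)$ classical preprocessing, a shot needs $O(NQ^\gamma+n_a)$ classical operations.*

*(iii) The ground state can be prepared by $O(NTQ^\gamma+n_a)$ one- and two-qubit gates, using scratch qubits for arithmetic.*

*All implied constants and exponents depend only on $d$, $r$, $k$ and $\gamma$.*

*Proof.* Let $\kappa=\lceil16/\gamma\rceil$ and $\tau=z_0^{1+\kappa}$. We split each evolution into $\lceil T/\tau\rceil$ steps of length $z=t_\mu/\lceil T/\tau\rceil\le\tau$. By R3, controlling the steps on $\mu$ adds no layers. The resulting circuit maps the product state $|\psi_0\rangle|+\rangle^{\otimes n_a}|0^b\rangle$ to $|\Psi\rangle|0^b\rangle$. It remains to count its layers $D$.

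*Options 1 and 2.* We use Proposition 6, so $\tau$ is a constant. There is a constant $c\ge1$ with $\lambda_{j+1}\le c\log_2\lambda_j$. Induction gives $\lambda_{j+1}\le2c\log^{(j+1)}N$ as long as $\log^{(j)}N\ge2c$.

For option 1, take $s=k+5$. Then $\lambda_s^d=o(\log^{(k+4)}N)$, so for all sufficiently large $N$

$$2^{\lambda_s^d+1}\le\log^{(k+3)}N. \tag{7}$$

This gives $D=O(T)$ and the stated $b$. The remaining, bounded values of $N$ are covered by $s=0$.

For option 2, continue until $\lambda_s<\lambda_*$. This takes $s\le\log^*N+O(1)$ levels and gives $D=2^{O(\log^*N)}T$ and $b=O(N)$.

*Option 3.* Divide the terms into at most $g$ classes, each with pairwise disjoint supports. Evolution under one class is one layer. Replace the product in Eq. (5) by a Suzuki formula [23] of fixed even order $\ell$, chosen so that $(1+\kappa)/(\ell+1)\le\gamma/2$. This formula has $O(1)$ factors, with coefficients of modulus at most one.

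Its remainder satisfies Lemma 5 with $v=N$ and $u=\frac12(4N)^{-1/(\ell+1)}$. With the corresponding $z_0$ we have $\tau=\Omega(N^{-\gamma/2})$, and Lemma 2 gives $D=O(TN^{\gamma/2})$.

*Conclusion.* The circuits so far are exact. Appendix E truncates and rounds their phases, with total error at most $\delta$ and no additional layers or qubits. It proves the costs in (ii) and (iii) and the bound on $b$ in option 3. Lemma 1, applied to the rounded circuit, gives the remaining claims. ∎

The variational algorithm is that of Ref. [5], with $C$ as its cost function and an ansatz acting on all the registers. Its output is certified as follows, whether the prepared state is pure or mixed.

**Corollary.** *Suppose that a state $\rho$ has energy $E=\mathrm{tr}(C\rho)\le\epsilon\Delta$, with $\epsilon\le1/16$. Its infidelity with the ground state is at most $\epsilon$, and its leading clock bit equals one with probability at least $1/4$. Given that outcome, the state $\sigma$ of the spins and the time label satisfies*

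$$\tfrac12\big\|\sigma-|\Psi\rangle\langle\Psi|\big\|_1\le2\sqrt\epsilon+\delta. \tag{8}$$

*In option 1, $O(T^2\epsilon^{-1}\log(1/\beta))$ independent shots distinguish $E\le\epsilon\Delta/2$ from $E\ge\epsilon\Delta$ with failure probability at most $\beta\le1/3$.*

*Proof.* Let $|\Omega\rangle$ be the ground state. The inequality $1-|\Omega\rangle\langle\Omega|\le C/\Delta$ bounds the infidelity by $\epsilon$. The trace distance is then at most $\sqrt\epsilon\le1/4$, which gives the probability bound.

Consider the projector onto "leading clock bit one and data orthogonal to the circuit output $|\Phi\rangle$". It annihilates $|\Omega\rangle$, so its expectation is at most $\epsilon$. The conditional infidelity with $|\Phi\rangle$ is therefore at most $4\epsilon$, and (i) gives Eq. (8). The last claim is the multiplicative Chernoff bound for bits of mean $E$. ∎

Observables and Loschmidt echoes can be extracted from $\sigma$ as in Ref. [5]. For an observable of norm at most one, Eq. (8) bounds the absolute error of its expectation value, averaged over the time points, by $4\sqrt\epsilon+2\delta$.

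Table I compares the theorem with earlier constructions. To include algorithms that were not designed for a clock, we insert their circuits into Lemma 1, noting that a round of disjoint two-qubit gates takes $O(1)$ layers. In every row, certification then takes a number of shots proportional to $1/(\epsilon\Delta)$.

**Table I.** Work qubits and inverse gap at accuracy $\delta$, up to constant factors.

| Circuit placed in the clock | Work qubits | $1/\Delta$ |
|---|---|---|
| First-order Trotter, as in VFK [5] | $0$ | $N^2T^4/\delta^2$ |
| Product formula of order $p$ [10] | $0$ | $T^2Q^{2/p}$ |
| HHKL [12] | $N$ | $T^2\,\mathrm{polylog}\,Q$ |
| Shen *et al.* [13] | $N$ | $T^2\log^2Q$ |
| HHKL blocks compiled by Refs. [20,21] | $N2^{O(\log^dQ)}$ | $T^2$ |
| **Option 1** | $N\log^{(k)}N$ | $T^2$ |
| **Option 2** | $N$ | $T^2\,2^{O(\log^*N)}$ |

The circuit of Ref. [14] would give $1/\Delta\sim(T\log^\gamma Q+\log Q\log\log Q)^2$. The overheads of options 1 and 2 grow more slowly than any power of $\log Q$. They therefore also improve the product of qubits and shots, so the gain is more than an exchange of one resource for the other. Option 3 is essentially the Trotter compensation of Ref. [19] placed in a clock. It shows that logarithmically many work qubits already make the gap independent of the accuracy.

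Further progress on local simulation circuits cannot close this difference. By the XXZ lower bound of Ref. [13] and Eq. (4), a uniform clock that advances such a circuit by one round per tick has gap $O((\log\log N/\log N)^2)$. Our layers escape that bound because their phases need not be local.

Other approaches to certification use different resources. General tests with single-qubit measurements [24,25] assume classical access to the amplitudes of the target state, which here would require simulating the dynamics. Measurement-based verification [26] checks a resource state whose size grows with the full space-time volume. A related $X/Z$ test that accepts valid history states with certainty appears in Ref. [27].

## IV. Conclusions and outlook

We have shown that the closing of the VFK gap with system size, accuracy and time resolution can be avoided for all finite-range Hamiltonians on a cubic lattice. The measurements remain single-qubit measurements, and the number of qubits remains almost linear. Proposition 6 may be of independent use, since it implements short-time lattice evolution exactly with a constant number of basis changes and almost linear space.

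The result is asymptotic. The constants contain the factor $3^{ds}$ and a small time step, so we claim no advantage at the sizes simulated in Ref. [5]. The ansatz must also describe the work qubits. Part (iii) of the theorem shows that an almost linear-size circuit reaches zero energy, but it does not guarantee that an optimiser finds this circuit or a cheaper one. The error in Eq. (8) is additive, so exponentially small Loschmidt echoes remain costly to resolve.

Two questions remain open. The first is whether $O(N)$ work qubits permit a gap strictly independent of $N$. The second is whether $T^{-2}$ is optimal under our measurement restrictions. That scaling is known to be optimal in the number of ticks for tridiagonal clocks with constant weight at both ends [9], but this does not rule out using fewer ticks.

## Data availability

This work is analytical and reports no simulations or experiments.

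## Appendix A: Gap and measurement of the clock Hamiltonian

In this Appendix we prove Lemma 1.

*Reduction to two bases.* Write each layer as a $Z$-diagonal unitary conjugated by single-qubit gates. Including the preparation of the input from $|\mathbf 0\rangle$, the circuit becomes $D$ diagonal unitaries interleaved with $D+1$ products of single-qubit gates. Decompose these products as $ZXZ$, merge adjacent $Z$ layers, and prepend an identity layer. This gives $L=2D+4$ alternating layers starting with $X$. Let $K$ be the least power of two with $K\ge2L$, and put $V_j=1$ for $j>L$.

*Spectrum.* The change of basis $\sum_jV_j\cdots V_1\otimes|j\rangle\langle j|$ turns $2C$ into

$$\tfrac12\mathcal L+(1-|\mathbf 0\rangle\langle\mathbf 0|)\otimes|0\rangle\langle0|,$$

where $\mathcal L$ is the Laplacian of a path with $K$ vertices. There are two sectors, each with $p=0,\dots,K-1$:

- On the data state $|\mathbf 0\rangle$, the clock eigenvectors are $\cos[\theta(j+\frac12)]$ with $\theta=\pi p/K$.
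- On its orthogonal complement, they are $\sin[\theta(j+\frac12)]$ with $\theta=\pi(2p+1)/(2K)$.

In both sectors the eigenvalue is $1-\cos\theta$. This proves Eq. (4), and the unique ground state is

$$|\Omega\rangle=K^{-1/2}\sum_{j=0}^{K-1}V_j\cdots V_1|\mathbf 0\rangle|j\rangle.$$

For $j\ge K/2$ its data factor is $|\Phi\rangle$.

The same calculation shows that the gap of the Hamiltonian in Ref. [5] is $1-\cos(\pi/2^{n_a+1})$. The value $1-\cos(\pi/2^{n_a})$ quoted there is the gap within the correct-input sector.

*Measurement.* Store $j$ in the reflected Gray code, whose leading bit is one exactly when $j\ge K/2$. For odd $j$, the codewords of $j-1$ and $j$ differ in the lowest bit. For even $j$, they differ in the bit just above the lowest one.

Choose $X$ or $Z$ with equal probability and measure all data qubits in that basis, obtaining a string $y$.

- In the $X$ setting, measure every clock bit except the lowest.
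- In the $Z$ setting, measure the clock bits upwards until a one appears, skip the next bit, and measure the rest. If no one appears, the clock is at $0$, and we output one exactly when $y\ne\mathbf 0$. If the first one is the leading bit, the clock is at $K-1$, and we output zero.

In all remaining cases the outcomes identify a pair $\{j-1,j\}$, and one clock qubit is still unmeasured. Let $e^{i\phi_j(y)}$ be the eigenvalue of $V_j$ on $y$. On the remaining qubit, $\Pi_j$ projects onto

$$\big(|j-1\rangle-e^{i\phi_j(y)}|j\rangle\big)/\sqrt2.$$

We measure this projector and output the result. The procedure measures $\Pi_X$ or $\Pi_Z$ with equal probability, so its output has mean $\langle C\rangle$. ∎

## Appendix B: Constant-layer implementations

In this Appendix we derive Lemmas 2 and 3 from a single construction.

*Linear combinations.* Let $W_1,\dots,W_J$ be unitaries on a target and a work register, and let $A_p=\langle0|W_p|0\rangle$ be their blocks on the target. Assume that $\sum_y|y\rangle\langle y|\otimes W_{p(y)}$ takes $O(1)$ layers for every assignment $p(y)$. Suppose that $V$ is unitary and

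$$\Big\|V-\sum_pc_pA_p\Big\|\le\eta,\qquad\sum_p|c_p|\le\frac95. \tag{B1}$$

We claim that $O(1)$ layers implement $V$ with error $4\sqrt\eta$, using $w=\lceil\log_2J\rceil+5$ further work qubits.

Group the $2^w$ values of $y$ in pairs, and assign $n_p=\lceil2^{w-2}|c_p|\rceil$ pairs to $W_p$. There are enough pairs, because

$$\sum_pn_p\le\Big(\frac9{20}+\frac1{32}\Big)2^w<2^{w-1}.$$

Every number in the closed unit disc is the mean of two phases. Give each pair assigned to $W_p$ phases $e^{i\theta_y}$ with mean $2^{w-2}c_p/n_p$. Give each unused pair the operator $W_1$ with opposite phases.

Let $W$ be $\sum_ye^{i\theta_y}|y\rangle\langle y|\otimes W_{p(y)}$ conjugated by Hadamard gates on $y$. It takes $O(1)$ layers, and its block with all work qubits zero is $B=\frac12\sum_pc_pA_p$.

The reflection $\mathcal R=1-2|0\rangle\langle0|$ on all work qubits is one layer. Expanding both reflections shows that $-W\mathcal RW^\dagger\mathcal RW$ has block

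$$B'=3B-4BB^\dagger B.$$

For $B=V/2$ this equals $V$. Since $B$ and $V/2$ are contractions,

$$\|B'-V\|\le15\|B-V/2\|\le15\eta/2.$$

The squared implementation error on a unit vector $|\phi\rangle$ is $2-2\,\mathrm{Re}\langle\phi|V^\dagger B'|\phi\rangle\le15\eta$. This proves the claim.

Lemma 2 follows by taking the $W_p$ to be Pauli strings and using R2. ∎

*Arbitrary small unitaries.* For Lemma 3 we combine a one-hot encoding, as in Ref. [20], with Krivine's rounding argument [28]. A decomposition into permutations is also used in the supplementary material of Ref. [21].

Let $V$ act on $v$ qubits and put $M=2^{v+1}$. The $M\times M$ matrix

$$\mathcal O=\mathrm{Re}\,V\otimes1+\mathrm{Im}\,V\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$

is real and orthogonal. It acts as $V$ when the last qubit is in the $+i$ eigenstate of the displayed $2\times2$ matrix. It therefore suffices to implement $\mathcal O$.

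Label the basis states of $M$ qubits by sign vectors $\xi\in\{\pm1\}^M$. Two uses of R1 write an index $x\in\{1,\dots,M\}$ in one-hot form and erase its binary copy. Hadamard gates then produce $2^{-M/2}\sum_\xi\xi_x|\xi\rangle$.

For any permutation $f$ of the sign vectors, two more uses of R1 perform $|\xi\rangle|0\rangle\mapsto|0\rangle|f(\xi)\rangle$ with a second $M$-qubit register. Finally we undo the encoding, starting from that second register. This circuit $W_f$ takes $O(1)$ layers, also when $f$ is selected by a control register. Its block has entries

$$(A_f)_{x'x}=2^{-M}\sum_\xi f(\xi)_{x'}\,\xi_x.$$

Let $\alpha=\operatorname{arsinh}1$ and $\Gamma_{x'x}=\sin(\alpha\mathcal O_{x'x})$. Entrywise powers of $\mathcal O$ are submatrices of its tensor powers, so they have norm at most one. The sine series then gives $\|\Gamma\|\le\sinh\alpha=1$. Hence there are two jointly Gaussian standard vectors with cross-covariance $\Gamma$.

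Their sign vectors $\xi'$ and $\xi$ are each uniformly distributed. The arcsine formula for Gaussian signs gives

$$\mathbb E[\xi'_{x'}\xi_x]=\frac2\pi\arcsin\Gamma_{x'x}=\frac{2\alpha}\pi\mathcal O_{x'x}.$$

The joint distribution of $(\xi',\xi)$, multiplied by $2^M$, is a doubly stochastic matrix. By Birkhoff's theorem it is a convex combination of permutations. Therefore

$$\mathcal O=\sum_fc_fA_f,\qquad c_f\ge0,\qquad\sum_fc_f=\frac\pi{2\alpha}<\frac95. \tag{B2}$$

By Carathéodory's theorem, $M^2+1$ permutations suffice. Equation (B1) now holds with $\eta=0$, and the construction uses $2M+O(\log M)$ work qubits. ∎

## Appendix C: Pauli expansion of the remainder

In this Appendix we prove Lemma 5, using the commutator counting familiar from Trotter error bounds [29].

Let $G(z)=R'(z)R(z)^{-1}=\sum_qG_qz^q$. Differentiating the product gives

$$G_q=(-i)^{q+1}\sum_{j=1}^m\ \sum_{q_1+\dots+q_{j-1}=q}\frac{\mathrm{ad}_{F_1}^{q_1}\cdots\mathrm{ad}_{F_{j-1}}^{q_{j-1}}(F_j)}{q_1!\cdots q_{j-1}!}, \tag{C1}$$

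where $\mathrm{ad}_F(A)=[F,A]$. By hypothesis, $G_q=0$ for $q<\ell$. Also $|S|\le gv$, since a spin belongs to at most $g$ terms.

*Norm.* A nested commutator of $q+1$ Pauli strings has Pauli norm at most $2^q$. It vanishes unless each new string overlaps an earlier one, which leaves at most $|S|g^qq!$ sequences of terms. The inverse factorials in Eq. (C1) sum to at most $m^q/q!$ for each $j$. Hence

$$\|G_q\|_{\rm P}\le m|S|(2mg)^q.$$

The equation $R'=GR$ reads

$$(q+1)R_{q+1}=\sum_{p\le q}G_pR_{q-p},\qquad R_0=1. \tag{C2}$$

By induction, $\|R_q\|_{\rm P}$ is at most the coefficient of $z^q$ in $\exp\big[\sum_p\|G_p\|_{\rm P}z^{p+1}/(p+1)\big]$. At $z=z_0$ the exponent is at most

$$\frac{|S|}{2g}\sum_{p\ge\ell}(2mgz_0)^{p+1}\le vu^{\ell+1}\le\frac14.$$

This proves the first bound in Eq. (6).

*Number of strings.* Call a set of terms connected if its overlap graph is connected. Up to a phase, each string in $G_p$ is the product of a subset of a connected set of at most $p+1$ terms. Such a connected set is the set visited by some walk of $2p$ steps, where a step may stay in place. Therefore

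$$\#G_p\le|S|g^{2p}2^{p+1},\qquad\sum_{p\ge\ell}(\#G_p)z_0^{p+1}\le2vu^{\ell+1}\le\frac12. \tag{C3}$$

Equation (C2) gives $\#R_{q+1}\le\sum_p(\#G_p)(\#R_{q-p})$. Every partial sum $\Sigma$ of $\sum_q(\#R_q)z_0^q$ thus obeys $\Sigma\le1+\Sigma/2$. This proves the second bound. ∎

## Appendix D: Order of the block decomposition

In this Appendix we prove Lemma 4. The forward-backward pattern is that of Ref. [12].

Fix a coordinate direction. Let $x(a)$ be the smallest value of that coordinate on the support of $P_a$, and put $w=r\ell$. Partition $S$ into three sets $\mathsf A$, $\mathsf B$ and $\mathsf F$, according to whether $\lfloor x(a)/w\rfloor$ is $0$ modulo four, $2$ modulo four, or odd.

The values of $x$ for two overlapping terms differ by at most $r$. For a term of $\mathsf A$ and a term of $\mathsf B$ they differ by more than $w$. A connected set meeting both $\mathsf A$ and $\mathsf B$ therefore contains at least $\ell+2$ terms.

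Apply Eq. (C1) to the product

$$U_{\mathsf A\cup\mathsf F}(z)\,U_{\mathsf F}(-z)\,U_{\mathsf F\cup\mathsf B}(z)\,U_S(-z),$$

treating the $h_a$ as independent variables. Then $G_q$ is a polynomial of degree $q+1$ in the $h_a$, and each of its monomials involves a connected set of terms.

If all the variables in $\mathsf A$ vanish, the product is the identity. The same holds for $\mathsf B$. Every nonzero monomial must therefore meet both sets, which forces $G_q=0$ for $q\le\ell$. In particular,

$$U_S(z)=U_{\mathsf A\cup\mathsf F}(z)\,U_{\mathsf F}(-z)\,U_{\mathsf F\cup\mathsf B}(z)+O(z^{\ell+1}). \tag{D1}$$

Since $r\le w$, every term of $\mathsf A\cup\mathsf F$ is supported in one of the slabs $[(4p-1)w,(4p+3)w)$, with $p$ an integer. These slabs tile the axis. The same holds for $\mathsf F\cup\mathsf B$ after a shift by $2w$.

Now apply Eq. (D1) to each factor in the next coordinate direction, and repeat for all $d$ directions. This gives $3^d$ factors, each confined to the cells of a tiling by cubes of side $4w$. The error remains $O(z^{\ell+1})$, which proves Eq. (5). ∎

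## Appendix E: Finite precision and evaluation of the phases

In this Appendix we complete the proof of the theorem.

*Error budget.* Since $\|H\|\le gN$, replacing $t_\mu$ by a value determined by the leading $O(\log Q)$ bits of $\mu$ changes the state by at most $\delta/2$.

Call each use of Lemma 2 or 3 a *call*. Simultaneous calls act on disjoint nonempty sets of spins, and $D=O(NT)$ in every option. There are thus $O(N^2T)$ calls. We run each one with error $O(\sqrt\eta)$, where $\eta=c'Q^{-4}$. For a small enough constant $c'$, these errors sum to at most $\delta/4$. Rounding all angles to $O(\log Q)$ bits contributes at most another $\delta/4$.

*Remainders.* Truncate $R(z)$ at the least order $q_*\ge0$ with $2z_0^{\kappa(q_*+1)}\le\eta$. Then $q_*=O(\log Q)$ and $z_0^{-q_*}\le(2/\eta)^{1/\kappa}$.

For $|z|\le\tau=z_0^{1+\kappa}$, the first bound in Eq. (6) shows that the discarded tail has norm at most $\eta$. The retained part has Pauli norm at most $e^{1/4}$, which leaves room below $9/5$ for rounding its coefficients. By the second bound, its strings come from a list that is independent of $z$ and has length

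$$J\le2z_0^{-q_*}=O(Q^{\gamma/4}). \tag{E1}$$

We also have $J\le4^v$, so truncation never increases the number of work qubits. In option 3, Eq. (E1) gives $b=O(\log Q)$.

The lists and their coefficients are computed in advance from Eqs. (C1) and (C2). The intermediate commutators obey the first bound in Eq. (C3), and $(2g^2)^{q_*}\le z_0^{-q_*}$. Since $m$ is constant, the preprocessing takes $\mathrm{poly}(Q)$ time.

Given $z$, we evaluate $J$ polynomials of degree $q_*$, form the pair assignment of Appendix B, and look up the string and phase selected by $y$. This takes $J\,\mathrm{polylog}\,Q$ Boolean operations per qubit of the call.

*Smallest cubes.* Given $z$, compute the entries of $\mathcal O$ to accuracy $\eta/(2M)$. Then find coefficients $c_f\ge0$ with $\sum_fc_f\le9/5$ that reproduce the computed entries to the same accuracy. This linear program is feasible by Eq. (B2), and any solution satisfies Eq. (B1). Linear algebra reduces its support to $M^2+1$ permutations.

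The program has $(2^M)!$ variables. In option 2 this number is constant. In option 1, Eq. (7) gives $M\le\log^{(4)}N$, so that $(2^M)!\le2^{M2^M}\le\log_2N$ for large $N$. Each such call therefore takes $\mathrm{polylog}\,Q$ operations.

*Total cost.* The phase of a layer $V_j$ is a sum of contributions from simultaneous calls and from single-qubit rotations. It has a Boolean circuit of size

$$NJ\,\mathrm{polylog}\,Q=O(NQ^{\gamma/2}).$$

The preparation of the time label and the input check add $O(n_a)$ operations. This proves (ii).

To prepare the ground state, put the clock in uniform superposition and apply each $V_j$ conditioned on the clock being at least $j$. Each layer is applied by computing its phase reversibly, applying single-qubit phase gates, and uncomputing. There are $K=O(TN^{\gamma/2})$ layers in every option, and the time label is prepared only once. The total is $O(NTQ^\gamma+n_a)$ gates, which proves (iii). ∎
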